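\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sbcor}[subsubsection]{Corollary}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newtheorem{sbpara}[subsubsection]{}
\newtheorem{sbeg}[subsubsection]{Example}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cE}{\mathcal{E}}
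\newcommand{\bs}{\backslash}
\newcommand{\es}{\varnothing}

\begin{document}

\title{Compactifications of $S$-arithmetic quotients\\ for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a reductive group over a global field, and let $X$ be the product of its symmetric spaces and Bruhat-Tits buildings over a finite set of places containing the archimedean ones. Every equivariant compactification of $X$ has a rational part, built from the closures of Siegel sets. We give necessary and sufficient conditions for the quotients of this rational part by all subgroups of an $S$-arithmetic group to be Hausdorff. When they hold, the $S$-arithmetic quotients are compact. For products of Satake compactifications of arbitrary types, the conditions are read off from the Dynkin diagram. They always hold for the maximal type, which extends a theorem of Fukaya, Kato, and Sharifi from $\PGL_d$ to all reductive groups. For simple groups of inner type and a single place, they hold for every equivariant compactification.
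\end{abstract}

\section{Introduction}

\begin{para}
Let $\mathfrak H$ be the upper half-plane. Inside the compact space $\mathfrak H\cup\mathbb P^1(\R)$, the rational translates of the closures of Siegel sets fill out $\mathfrak H\cup\mathbb P^1(\Q)$. With a suitable topology, this set has compact Hausdorff quotients by arithmetic groups. Satake \cite{Sa2} extended the construction to certain compactifications of symmetric spaces. Fukaya, Kato, and Sharifi \cite[Theorem 4.1.4]{FKS} carried it out for $S$-arithmetic subgroups of $\PGL_d$ over any global field, starting from the maximal or the standard compactifications of the symmetric spaces and buildings. They proposed an extension to reductive groups in \cite[1.11]{FKS}.

In this paper, we allow any reductive group, any global field, and any equivariant compactification, and we determine when the construction succeeds.
\end{para}

\begin{para}
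Let $F$ be a global field, and let $G$ be an isotropic semisimple group of adjoint type over $F$. The case of a connected reductive group reduces to this one (\ref{reductive}). For a place $v$, let $X_v$ be the symmetric space or the Bruhat-Tits building of $G(F_v)$. Let $S=S_1\amalg S_2$ be a finite set of places containing the archimedean ones, with $S_1\neq\es$, and write $X_S$, $X_{S_1}$, $X_{S_2}$ for the corresponding products of the $X_v$.

Let $\bar X$ be a compactification of $X_{S_1}$ to which the action of $\prod_{v\in S_1}G(F_v)$ extends continuously. Its \emph{rational part} $X^*$ is the union of the $G(F)$-translates of the closures of Siegel sets, with the direct limit topology (\S\ref{rational}). In the simplest situation, no condition on $\bar X$ is needed.
\end{para}

\begin{thm}\label{thmA}
Suppose that $G$ is absolutely simple of inner type, that $S_1=\{v\}$, and that all places other than $v$ are non-archimedean. Then for every equivariant compactification $\bar X$ of $X_v$ and every $S$-arithmetic subgroup $\Gamma$ of $G(F)$, the space $\Gamma\bs(X^*\times X_{S_2})$ is a Hausdorff compactification of $\Gamma\bs X_S$.
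\end{thm}

Theorem \ref{universal} determines all pairs $(G,S_1)$ with $G$ absolutely simple that have this property.

\begin{para}\label{introcond}
In general, there are three obstructions. A parabolic $F$-subgroup $P$ with Levi subgroup $L$ has a set $B_P\subset X^*$ of limit points. The simply connected cover of the derived group of $L$ is a product of groups $H=\Res_{E/F}H'$ with $H'$ absolutely almost simple. The \emph{local factors} of $H$ are the noncompact groups among the $H'(E_w)$ with $w$ above $S_1$. Consider the following conditions, the last two being required for every $P$.
\begin{enumerate}
\item[(A)] All archimedean places lie in $S_1$.
\item[(R)] Suppose that a local factor of $H$ fixes a point of $B_P$. If $H$ is isotropic over $F$, then all its local factors fix that point. If $H$ is anisotropic, then all its archimedean local factors do.
\item[(U)] The closure of $B_P$ in $X^*$ has a Hausdorff quotient by every group of $S_1$-units of the central torus of $L$.
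\end{enumerate}
The groups in (U) are finitely generated and abelian. Our main result says that there is no further obstruction. A fuller version, which includes adelic quotients, is Theorem \ref{main}.
\end{para}

\begin{thm}\label{thmB}
Let $\Gamma$ be an $S$-arithmetic subgroup of $G(F)$. The quotient of $X^*\times X_{S_2}$ by every subgroup of $\Gamma$ is Hausdorff if and only if {\rm (A)}, {\rm (R)}, and {\rm (U)} hold. In that case, $\Gamma\bs(X^*\times X_{S_2})$ is compact, and $\Gamma\bs X_S$ is open and dense in it.
\end{thm}

\begin{para}
Now let $\bar X$ be a product of Satake compactifications of the $X_v$, of types which may vary with $v$. It is given by a set $\tau$ of simple relative roots of the groups $G_{F_v}$ (\S\ref{satake}). We say that $\tau$ \emph{meets} a local factor if it contains one of the simple roots of that factor.
\end{para}

\begin{thm}\label{thmC}
Let $\Gamma$ be an $S$-arithmetic subgroup of $G(F)$. For the Satake compactification of type $\tau$, the space $\Gamma\bs(X^*\times X_{S_2})$ is compact Hausdorff if and only if {\rm (A)} holds and the groups $H$ of \ref{introcond} satisfy the following.
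\begin{enumerate}
\item[{\rm (i)}] If $H$ has $F$-rank one, then $\tau$ meets all or none of its local factors.
\item[{\rm (ii)}] If $H$ is anisotropic and $\tau$ meets an archimedean local factor of $H$, then $\tau$ meets all local factors of $H$.
\end{enumerate}
\end{thm}

Conditions (i) and (ii) hold for the maximal type, for every $G$ and $F$. For split $G$, they say that the type is the same at all places of $S_1$. The compactifications of \cite{FKS} are two instances of the split case.

\begin{para}
Suppose that $F$ is a number field and $S_1$ is its set of archimedean places. For Satake compactifications, a sufficient condition known as geometric rationality goes back to Satake \cite{Sa2} and Borel \cite{Bo1}. It was studied by Zucker \cite{Zu}, Casselman \cite{Ca}, and Saper \cite{Sap}. Under this condition, Ji, Murty, Saper, and Scherk \cite[Proposition 4.2]{JMSS} added the factor $X_{S_2}$. Geometric rationality is not necessary, even over $\Q$ (\ref{notgr}). The geodesic compactification in the arithmetic case is treated by Ji and MacPherson \cite{JM}; see \cite{BJ} for a general account. When $S_1$ contains a non-archimedean place, the closest result that we know is that of \cite{FKS}.
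\end{para}

\begin{para}
The main point of the proof is local. In any equivariant compactification, the stabilizer of a limit point of a Siegel set has nearly the same shape as in a Satake compactification (\ref{stab}, \ref{transport}). This lets us attach to such a point a point of the symmetric spaces and buildings of a Levi subgroup, to which reduction theory applies. The central torus of the Levi subgroup escapes this analysis, and it accounts for (U). That condition cannot be dropped (\ref{circle}).

The equivalence in \ref{thmB} concerns all subgroups of $\Gamma$, as does \cite[Theorem 4.1.4]{FKS}. For a single group $\Gamma$ and an arbitrary $\bar X$, we prove the necessity of (A) and (R) only. This is enough to give the equivalences for a single $\Gamma$ in \ref{thmC} and \ref{universal}.
\end{para}

\begin{para}
The local results are in \S\ref{local}. We define the rational part in \S\ref{global} and study its quotients in \S\ref{quot}.
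\end{para}

\section{Compactifications over local fields}\label{local}

In this section, $v$ runs over a finite set, $F_v$ is a local field, and $G_v$ is an adjoint semisimple group over $F_v$. Throughout the paper, \emph{bounded} means relatively compact. Our compactifications need not be metrizable, so we work with nets.

\subsection{Symmetric spaces and buildings}

We collect standard facts, for which see \cite{BoT}, \cite{BT}, and \cite[I.1]{BJ}.

\begin{sbpara}
Let $X_v$ be the symmetric space or building of $G_v$. The group $\bG=\prod_vG_v(F_v)$ acts continuously, properly, and cocompactly on $X=\prod_vX_v$. If $v$ is non-archimedean, the pointwise stabilizer of a bounded subset of $X_v$ is open in $G_v(F_v)$.

An \emph{equivariant compactification} of $X$ is a compact Hausdorff space $\bar X$, containing $X$ as a dense open subspace, with a continuous action $\bG\times\bar X\to\bar X$ extending the given one. We fix such an $\bar X$.
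\end{sbpara}

\begin{sbpara}
Choose a maximal split torus $T_v$ of $G_v$ and a minimal parabolic subgroup containing it. Let $\Phi\supset\Phi^+\supset\Sigma$ be the disjoint unions over $v$ of the sets of indivisible relative roots, of the positive ones, and of the simple ones. For $b\in\Phi$, let $\bU_{(b)}\subset\bG$ be the root group.

A subset $\Theta$ of $\Sigma$ gives a subsystem $\Phi_\Theta$, a Weyl group $W_\Theta$, and a standard parabolic subgroup $\bP_\Theta=\bL_\Theta\bU_\Theta$ of $\bG$. Here $\bL_\Theta$ is the Levi subgroup with simple roots $\Theta$, and $\bU_\Theta$ is the unipotent radical.
\end{sbpara}

\begin{sbpara}\label{Hsigma}
Consider the simply connected cover of the derived group of this Levi subgroup. Its group of points is the product of a compact group and of groups $H_\sigma$, one for each connected component $\sigma$ of $\Theta$. Each $H_\sigma$ is the group of points of an isotropic, simply connected, absolutely almost simple group over a finite extension of some $F_v$. We call $\sigma$ archimedean if $v$ is.

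We let $H_\sigma$ act through its map to $\bG$, and we identify root groups with their lifts. The group $H_\sigma$ depends only on $\sigma$, and it is generated by the $\bU_{(\pm b)}$ with $b\in\sigma$, by the Kneser-Tits property of local fields \cite[I.2.3]{Ma}. Let $X_\sigma$ be its symmetric space or building. The group $\bP_\Theta$ acts on $X_\sigma$ through $\bL_\Theta$.
\end{sbpara}

\begin{sbpara}\label{levi}
Let $X^\Theta\subset X$ be the union of the apartments attached to the maximal split tori of $\bL_\Theta$. At an archimedean place, an apartment means a maximal flat. The following hold.
\begin{enumerate}
\item[(1)] The set $X^\Theta$ is closed, and $\bL_\Theta$ acts on it cocompactly. It is equivariantly the product of the $X_\sigma$ and of an affine space on which $\bL_\Theta$ acts by translations. The projection $p_\sigma\colon X^\Theta\to X_\sigma$ maps the apartment of a torus onto the apartment of its image. The group $H_\sigma$ acts only on the factor $X_\sigma$, and the compact group of \ref{Hsigma} acts trivially.
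\item[(2)] Every orbit of $\bU_\Theta$ in $X$ meets $X^\Theta$ in exactly one point.
\item[(3)] If $\Theta_0\subset\Theta$, every compact subset of $X^\Theta$ lies in $\Omega C$ for some compact sets $\Omega\subset\bU_{\Theta_0}\cap\bL_\Theta$ and $C\subset X^{\Theta_0}$.
\end{enumerate}
Here (3) follows from (1), (2), and the properness of the action.
\end{sbpara}

\begin{sbpara}\label{center}
If $\sigma$ is archimedean, we call every point of $X_\sigma$ a \emph{center}. Otherwise, a center is the barycenter of a facet. Distinct centers have distinct stabilizers in $H_\sigma$.

A proper closed subgroup of $H_\sigma$ which contains the stabilizer of a point $x\in X_\sigma$ is the stabilizer of a center $x'$. In the archimedean case, $x'=x$, since a maximal compact subgroup of a connected simple Lie group with finite center is a maximal closed subgroup. In the non-archimedean case, $x'$ lies in the closure of the facet of $x$. This is the description of the subgroups containing an Iwahori subgroup in the irreducible affine Tits system of $H_\sigma$.
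\end{sbpara}

\subsection{Stabilizers of limit points}

\begin{sbpara}\label{type}
We call $\xi\in\bar X$ a \emph{$\Theta$-point} if $\xi=\lim a_kc_k$, where $(c_k)$ is a bounded net in $X^\Theta$, the $a_k\in\prod_vT_v(F_v)$ are central in $\bL_\Theta$, and $|b(a_k)|\to\infty$ for all $b\in\Sigma\setminus\Theta$. A point may be a $\Theta$-point for several $\Theta$. The set of $\Theta$-points is stable under $\bL_\Theta$.
\end{sbpara}

\begin{sbprop}\label{stab}
Let $\xi=\lim a_kc_k$ be a $\Theta$-point, and let $\sigma$ be a component of $\Theta$.
\begin{enumerate}
\item[{\rm (1)}] The group $\bU_\Theta$ fixes $\xi$. Hence the set of $\Theta$-points is stable under $\bP_\Theta$.
\item[{\rm (2)}] Either $H_\sigma$ fixes $\xi$, or the stabilizer of $\xi$ in $H_\sigma$ equals the stabilizer of a unique center $x_\sigma(\xi)\in X_\sigma$.
\item[{\rm (3)}] Suppose that the $c_k$ lie in a compact subset $C$ of $X^{\Theta_0}$, where $\Theta_0\subset\Theta$. Then $x_\sigma(\xi)$, if defined, lies in a compact subset of $p_\sigma(X^{\Theta_0})$ which depends only on $C$ and $\sigma$. This subset is finite if $\sigma$ is non-archimedean.
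\end{enumerate}
\end{sbprop}

\begin{proof}
Passing to a subnet, we assume that $c_k\to c$. For $g\in G_v(F_v)$, put $g_k=a_k^{-1}ga_k$, so that $g\xi=\lim a_kg_kc_k$. We claim that $g\xi=\xi$ in each of two cases:
\begin{enumerate}
\item[(a)] $g_kc_k=c_k$ for large $k$;
\item[(b)] $v$ is archimedean and $g_kc_k\to c$.
\end{enumerate}
Case (a) is clear. In case (b), let $P^-$ be the parabolic subgroup of $G_v(F_v)$ opposite to the $v$-component of $\bP_\Theta$. It is a Lie group acting transitively on $X_v$, so its orbit maps have local sections. Thus $g_kc_k=q_kc_k$ with $q_k\to1$ in $P^-$. Conjugation by $a_k$ is trivial on the Levi subgroup of $P^-$ and eventually contracts its unipotent radical, so $a_kq_ka_k^{-1}\to1$. Therefore
$$g\xi=\lim\,(a_kq_ka_k^{-1})\,a_kc_k=\xi.$$

If $g$ lies in the $v$-component of $\bU_\Theta$, then $g_k\to1$, and (a) or (b) applies. This proves (1).

If $g$ comes from $H_\sigma$, then $g_k=g$. For archimedean $\sigma$, case (b) shows that the stabilizer of $p_\sigma(c)$ fixes $\xi$. For non-archimedean $\sigma$, we pass to a subnet such that all $p_\sigma(c_k)$ lie in one facet. Its points have a common stabilizer in $H_\sigma$, which fixes $\xi$ by (a). Now (2) follows from \ref{center}.

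For (3), we take $p_\sigma(C)$ in the archimedean case. Otherwise, we take the centers in the closures of the finitely many facets which meet $p_\sigma(C)$. They belong to $p_\sigma(X^{\Theta_0})$, as this set is a union of apartments.
\end{proof}

\begin{sbpara}\label{equiv}
Let $\xi$ be a $\Theta$-point and $\xi'$ a $\Theta'$-point. Let $\Theta''\supset\Theta\cup\Theta'$, and let $\sigma$ be a component of all three sets. Suppose that $\xi'=p\xi$ with $p\in\bP_{\Theta''}$. By \ref{stab}(1), the Levi component of $p$ also sends $\xi$ to $\xi'$, and it normalizes $H_\sigma$. Hence $H_\sigma$ fixes both points or neither, and in the second case
$$x_\sigma(\xi')=p\,x_\sigma(\xi).$$
\end{sbpara}

\begin{sbpara}\label{kappa}
For a $\Theta$-point $\xi$, let $\Psi(\xi)$ be the set of $b\in\Phi$ such that $\bU_{(b)}$ fixes $\xi$. Set
$$\kappa(\xi)=\Sigma\setminus\Psi(\xi),\qquad \zeta(\xi)=\{b\in\Sigma\mid b,-b\in\Psi(\xi)\}.$$
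These sets do not depend on $\Theta$. For Satake compactifications, they are the sets denoted by the same letters in \cite{Sap}. Root groups are closed and noncompact. So by \ref{stab}, the set $\kappa(\xi)$ is the union of the components $\sigma$ of $\Theta$ such that $H_\sigma$ does not fix $\xi$, and
$$\Psi(\xi)\cap\Phi^+=\Phi^+\setminus\Phi_{\kappa(\xi)}.$$
\end{sbpara}

\begin{sbprop}\label{transport}
Let $\xi$ be a $\Theta$-point, and put $\kappa=\kappa(\xi)$ and $\zeta=\zeta(\xi)$.
\begin{enumerate}
\item[{\rm (1)}] The sets $\kappa$ and $\zeta$ are orthogonal.
\item[{\rm (2)}] If $g\in\bG$ and $\xi'=g\xi$ is a $\Theta'$-point for some $\Theta'$, then $\kappa(\xi')=\kappa$, $\zeta(\xi')=\zeta$, and $g\in\bP_{\kappa\cup\zeta}$.
\end{enumerate}
\end{sbprop}

\begin{proof}
Let $b\in\zeta$. The reflection $s_b$ has a representative in the group generated by $\bU_{(\pm b)}$, so it preserves $\Psi(\xi)$. If $b'\in\kappa$ were not orthogonal to $b$, then $s_bb'$ would lie in $\Phi^+\setminus\Phi_\kappa\subset\Psi(\xi)$, whereas $b'\notin\Psi(\xi)$. This proves (1).

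Put $Q=\bP_{\kappa\cup\zeta}$. Let $N$ be generated by $\bU_{\kappa\cup\zeta}$ and the $\bU_{(\pm b)}$ with $b\in\zeta$. It fixes $\xi$. By (1), it is normal in $Q$, and $Q=\bP_\kappa N$. Since $\bP_\kappa\subset\bP_\Theta$, every $q\xi$ with $q\in Q$ is a $\Theta$-point, and $\kappa(q\xi)=\kappa$ by \ref{equiv}. As $N$ fixes $q\xi$, we have $\zeta(q\xi)\supset\zeta$. The same argument for $q\xi$ and $q^{-1}$ gives equality.

Define $\kappa'$, $\zeta'$, and $Q'$ from $\xi'$ in the same way. By the Bruhat decomposition, $g=q'\dot wq$, where $q\in Q$, $q'\in Q'$, and $w$ has minimal length in $W_{\kappa'\cup\zeta'}wW_{\kappa\cup\zeta}$. We take $\dot w=1$ if $w=1$. Put $\eta=q\xi$ and $\eta'=q'^{-1}\xi'$. Then $w\Psi(\eta)=\Psi(\eta')$.

Suppose that $w\neq1$, and choose $b\in\Sigma$ with $wb<0$. By minimality, $b\notin\kappa\cup\zeta$. Again by minimality, $w^{-1}$ sends the positive roots of $\Phi_{\kappa'}$ to positive roots, so the positive root $-wb$ is not in $\Phi_{\kappa'}$. Hence $-wb\in\Psi(\eta')$ and $-b\in\Psi(\eta)$. We also have $b\in\Psi(\eta)$, since $b\notin\kappa$. Thus $b\in\zeta(\eta)=\zeta$, a contradiction. So $w=1$ and $\eta=\eta'$. It follows that $\kappa=\kappa'$, $\zeta=\zeta'$, and $g\in Q$.
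\end{proof}

\subsection{Example: Satake compactifications}\label{satake}

\begin{sbpara}\label{satfact}
Let $\tau\subset\Sigma$ meet every component of $\Sigma$, and let $\tau_v$ be its part at $v$. The Satake compactification of $X_v$ of type $\tau_v$ is the one attached to a highest weight which is orthogonal to exactly the simple roots outside $\tau_v$. See \cite{Sa1} and \cite[I.4]{BJ} for symmetric spaces, and \cite{We, RTW} for buildings. Let $\bar X^\tau$ be the product of these compactifications. The maximal type $\tau=\Sigma$ gives the maximal Satake and the polyhedral compactifications.

We use only the following description of the boundary from these references. For $\Theta\subset\Sigma$, the product of the $X_\sigma$ over the components $\sigma$ of $\Theta$ which meet $\tau$ is embedded $\bP_\Theta$-equivariantly in $\bar X^\tau$ as a boundary component. If $a_k$ and $c_k$ are as in \ref{type} and $c_k\to c$, then $a_kc_k$ converges to the point $(p_\sigma(c))_\sigma$ of this component.
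\end{sbpara}

\section{Rational parts over global fields}\label{global}

Let $G$ be an adjoint semisimple group over a global field $F$, and let $S_1$ be a nonempty finite set of places. We apply \S\ref{local} to the groups $G_{F_v}$ with $v\in S_1$, so that $X=X_{S_1}$. For an $F$-group $H$, we write $\bH=\prod_{v\in S_1}H(F_v)$. We denote the adeles by $\A$ and the adeles outside a set $S$ by $\A^S$.

\subsection{Levi subgroups}

\begin{sbpara}
Fix a maximal $F$-split torus $A$ and a minimal parabolic $F$-subgroup containing it, with simple relative roots $\Delta$. For $I\subset\Delta$, let $P_I=L_IU_I$ be the standard parabolic subgroup whose Levi subgroup has simple roots $I$. Thus $P_\es$ is minimal and $P_\Delta=G$.

We choose $T_v\supset A$ and a minimal parabolic $F_v$-subgroup inside $P_\es$. Restriction of roots gives a map $r\colon\Sigma\to\Delta\cup\{0\}$, and for $\alpha\in\Delta$ the set $r^{-1}(\alpha)$ contains a root at every place of $S_1$. Put $\Sigma_I=r^{-1}(I\cup\{0\})$. Then $\bP_I=\bP_{\Sigma_I}$, and likewise for $\bL_I$ and $\bU_I$. We write $X^I$ for $X^{\Sigma_I}$. Below, the index $\es$ always refers to the empty subset of $\Delta$.
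\end{sbpara}

\begin{sbpara}\label{factors}
The simply connected cover $\tilde L_I$ of the derived group of $L_I$ is a product of groups $H=\Res_{E/F}H'$, with $E/F$ finite separable and $H'$ absolutely almost simple. We call them the \emph{factors} of $L_I$. The set $\Delta_H$ of simple roots of $H$ is a component of $I$ if $H$ is isotropic, and is empty otherwise. The \emph{local factors} of $H$ are the noncompact groups $H'(E_w)$ with $w$ above $S_1$. As $H$ varies, these are the groups $H_\sigma$ for the components $\sigma$ of $\Sigma_I$, and we also refer to $\sigma$ as a local factor.

Let $J\subset I$. If $H$ is anisotropic, or if some local factor of $H$ is contained in $\Sigma_J$, then $\Delta_H\subset J$ and $H$ is a factor of $L_J$. Indeed, $P_J$ determines a parabolic $E$-subgroup of $H'$, and under either hypothesis it is all of $H'$. In particular, every local factor of $H$ meets $r^{-1}(\alpha)$ for every $\alpha\in\Delta_H$.
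\end{sbpara}

\begin{sbpara}\label{units}
Let $Z_I$ be the maximal central torus of $L_I$. Let $\Lambda_I$ be the group of elements of $Z_I(F)$ which lie in the maximal compact subgroup of $Z_I(F_v)$ for all $v\notin S_1$. We have $\Lambda_I\subset\Lambda_J$ for $J\subset I$. If $S_1$ contains the archimedean places, then $\Lambda_I$ is an $S_1$-arithmetic subgroup of $Z_I(F)$. By the unit theorem for tori, it is then finitely generated of rank
$$\sum_{v\in S_1}\operatorname{rank}_{F_v}Z_I-\operatorname{rank}_FZ_I=\sharp(\Sigma\setminus\Sigma_I)-\sharp(\Delta\setminus I).$$
\end{sbpara}

\subsection{Definition of the rational part}\label{rational}

\begin{sbpara}
Fix $\varpi=(\varpi_v)\in\prod_{v\in S_1}F_v^\times$ with $|\varpi_v|>1$ for all $v$. Since $G$ is adjoint, $\Delta$ is a basis of the character group of $A$. For $t\in\Z^\Delta$, define $a(t)\in\mathbf A$ by $\alpha(a(t))=\varpi^{t_\alpha}$. Let $A^+$ be the set of $a(t)$ with all $t_\alpha\geq0$. A \emph{Siegel set} is a set
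$$\fS=\Omega A^+C\subset X,$$
with $\Omega\subset\bU_\es$ and $C\subset X^\es$ compact. Let $\bar\fS$ be its closure in $\bar X$.

The \emph{rational part} $X^*$ is the union of the sets $g\bar\fS$, for all $g\in G(F)$ and all Siegel sets $\fS$. We declare a subset of $X^*$ to be closed if it meets each $g\bar\fS$ in a compact subset of $\bar X$. This topology is finer than the one induced by $\bar X$, hence Hausdorff, and the two agree on each $g\bar\fS$. The group $G(F)$ acts by homeomorphisms. Every compact subset of $X$ lies in a Siegel set by \ref{levi}(3), so $X$ is a dense open subspace of $X^*$.

The choice of $\varpi$ fixes the relative speeds at which Siegel sets go to infinity at the various places. Our results hold for every choice.
\end{sbpara}

\begin{sbpara}\label{BI}
For $I\subset\Delta$ and a compact subset $C$ of $X^I$, put
$$B_I(C)=\bigcap_{N\geq0}\overline{\{a(s)c\mid c\in C,\ s_\alpha=0\text{ for }\alpha\in I,\ s_\alpha\geq N\text{ for }\alpha\notin I\}},$$
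with closures taken in $\bar X$. This set is nonempty if $C$ is. Let $B_I$ be the union of the $B_I(C)$; it is the set $B_{P_I}$ of the introduction. Its elements are $\Sigma_I$-points, so $\bU_I$ fixes them. We have $\ell B_I(C)=B_I(\ell C)$ for $\ell\in\bL_I$, and hence $B_I$ is stable under $\bP_I$. Note that $B_\Delta=X$.
\end{sbpara}

\begin{sblem}\label{closure}
Let $\fS=\Omega A^+C$ be a Siegel set.
\begin{enumerate}
\item[{\rm (1)}] The set $\bar\fS$ consists of the points $ua(t)\eta$, where $u\in\Omega$, $\eta\in B_J(C)$ for some $J\subset\Delta$, and $t\in\Z^\Delta$ satisfies $t_\alpha\geq0$ for $\alpha\in J$.
\item[{\rm (2)}] Let $I\subset J$, $\eta_n\in B_J(C)$, and $t_n\in\Z^\Delta$. Suppose that $t_{n,\alpha}$ is constant for $\alpha\in I$ and tends to $\infty$ for $\alpha\in J\setminus I$. Then all cluster points of $a(t_n)\eta_n$ in $\bar X$ lie in $B_I$.
\item[{\rm (3)}] For compact $C'\subset X^I$, there are compact sets $\Omega_0\subset\bU_\es\cap\bL_I$ and $C_0\subset X^\es$ with $B_I(C')\subset\Omega_0B_I(C_0)$. Consequently $B_I\subset X^*$, and the orbit map $\bL_I\to X^*$ of each point of $B_I$ is continuous.
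\end{enumerate}
\end{sblem}

\begin{proof}
A net $u_ka(t_k)c_k$ in $\fS$ has a subnet along which $u_k$ converges and each coordinate of $t_k$ is constant or tends to $\infty$. This gives one inclusion in (1), and the other is immediate from \ref{BI}.

In (2), we may translate so that $t_{n,\alpha}=0$ for $\alpha\in I$. For each $N$, the point $a(t_n)\eta_n$ then eventually lies in the $N$th closed set in the definition of $B_I(C)$.

In (3), take $C'\subset\Omega_0C_0$ as in \ref{levi}(3). The inclusion follows because $\Omega_0$ is compact and commutes with the elements $a(s)$ of \ref{BI}. By (1), the set $B_I(C')$ then lies in the closure of one Siegel set. An orbit map sends each compact subset of $\bL_I$ into some $B_I(C')$, so it is continuous.
\end{proof}

We write $\bar B_I$ for the closure of $B_I$ in $X^*$.

\subsection{Group actions}

\begin{sbpara}\label{komega}
A $k_\omega$-space is a Hausdorff space which is the direct limit of an increasing sequence of compact subsets. Each of its compact subsets lies in a member of that sequence. Finite products of $k_\omega$-spaces are $k_\omega$-spaces \cite{FT}. A subset of such a space is closed if it contains the limits of its bounded convergent nets.

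Locally compact Hausdorff spaces with a countable base are $k_\omega$-spaces. So is $X^*$, since $G(F)$ is countable and there is a cofinal sequence of Siegel sets. In particular, a bounded net in $X^*$ has a subnet in a single set $g\bar\fS$.
\end{sbpara}

\begin{sbpara}\label{actions}
Let a group $\Gamma$ act by homeomorphisms on a Hausdorff space $Y$. We call the action \emph{separated} if $\Gamma'\bs Y$ is Hausdorff for every subgroup $\Gamma'$. We call it \emph{discontinuous} if any $y,y'\in Y$ have neighborhoods $O,O'$ such that $\gamma O\cap O'\neq\es$ implies $\gamma y=y'$.

For $\cE\subset\Gamma$, put $R_\cE=\{(y,\gamma y)\mid y\in Y,\ \gamma\in\cE\}\subset Y\times Y$. Quotient maps by groups are open, so the action is separated if and only if $R_\cE$ is closed for every subgroup $\cE$. It is discontinuous if and only if $R_\cE$ is closed for every subset $\cE$. For the ``if'' part, take $\cE=\{\gamma\mid\gamma y\neq y'\}$; the converse is immediate.

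Thus a discontinuous action is separated. Both properties pass to subgroups and to stable subspaces. They also pass from a subgroup $\Gamma'$ of finite index to $\Gamma$, as one sees by splitting $\cE$ into its intersections with the cosets of $\Gamma'$.
\end{sbpara}

\section{Quotients of the rational part}\label{quot}

\subsection{The main theorem}

\begin{sbpara}\label{situations}
Let $S_2$ be a finite set of places disjoint from $S_1$ such that $S=S_1\cup S_2$ contains the archimedean places. Let $K$ be a compact open subgroup of $G(\A^S)$, and put $\Gamma_K=G(F)\cap K$. Following \cite{FKS}, we treat two situations:
\begin{enumerate}
\item[(I)] $Y=X_{S_2}\times G(\A^S)/K$ and $\Gamma=G(F)$;
\item[(II)] $Y=X_{S_2}$ and $\Gamma$ is a subgroup of finite index in $\Gamma_K$.
\end{enumerate}
Every $S$-arithmetic subgroup of $G(F)$ occurs in (II) for some $K$. We put $\fX=X\times Y$ and $\bar\fX=X^*\times Y$. The space $\bar\fX$ of (II) is the fiber over the coset $K$ in the space $\bar\fX$ of (I).
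\end{sbpara}

\begin{sbpara}
We consider the following conditions.
\begin{enumerate}
\item[(A)] The set $S_1$ contains all archimedean places.
\item[(R)] Let $I\subset\Delta$, let $\xi\in B_I$, and let $H$ be a factor of $L_I$ with a local factor that fixes $\xi$. If $H$ is isotropic, all its local factors fix $\xi$. If $H$ is anisotropic, all its archimedean local factors fix $\xi$.
\item[(U)] For every $I\subset\Delta$, the action of $\Lambda_I$ on $\bar B_I$ is separated.
\item[(U$'$)] For every $I\subset\Delta$, the action of $\Lambda_I$ on $\bar B_I$ is discontinuous.
\end{enumerate}
\end{sbpara}

\begin{sbthm}\label{main}
Let $G$ be isotropic, and let $\bar X$ be any equivariant compactification of $X$. The following hold in both situations of \ref{situations}.
\begin{enumerate}
\item[{\rm (1)}] If the points of $\Gamma\bs\bar\fX$ are closed, then {\rm (A)} and {\rm (R)} hold.
\item[{\rm (2)}] The space $\Gamma'\bs\bar\fX$ is Hausdorff for every subgroup $\Gamma'$ of $\Gamma$ if and only if {\rm (A)}, {\rm (R)}, and {\rm (U)} hold.
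\item[{\rm (3)}] The action of $\Gamma$ on $\bar\fX$ is discontinuous if and only if {\rm (A)}, {\rm (R)}, and {\rm (U$'$)} hold.
\item[{\rm (4)}] The subspace $\Gamma\bs\fX$ is open and dense in $\Gamma\bs\bar\fX$. If $\Gamma\bs\bar\fX$ is Hausdorff, then it is compact.
\end{enumerate}
\end{sbthm}

Theorem \ref{thmB} is contained in (2) and (4). If $\Lambda_I$ acts on $B_I$ through a finite group, then it does so on $\bar B_I$, and that action is discontinuous. This gives the following.

\begin{sbcor}\label{tame}
Suppose in addition that each $\Lambda_I$ acts on $B_I$ through a finite group. Then $\Gamma\bs\bar\fX$ is compact Hausdorff if and only if {\rm (A)} and {\rm (R)} hold. If they hold, $\Gamma$ acts discontinuously. If not, $\Gamma\bs\bar\fX$ has a point which is not closed.
\end{sbcor}

\begin{sbpara}\label{reductive}
If $G$ is anisotropic, then $X^*=X$, and $\Gamma\bs\fX$ is compact Hausdorff without any condition. A connected reductive group acts on its symmetric spaces and buildings, taken without central factors, through its adjoint group. By \ref{arith}(1), applied to the derived group, its $S$-arithmetic subgroups map onto $S$-arithmetic subgroups of the adjoint group. So situation (II) covers all connected reductive groups.
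\end{sbpara}

\subsection{Tools from reduction theory}

In this subsection, $G$ is allowed to be anisotropic or trivial.

\begin{sbpara}\label{arith}
We use two known theorems.
\begin{enumerate}
\item[(1)] Let $S'$ be a nonempty finite set of places containing the archimedean ones. A central isogeny of connected reductive $F$-groups maps $S'$-arithmetic subgroups onto $S'$-arithmetic subgroups \cite[I.3.2]{Ma}.
\item[(2)] Let $H'$ be simply connected and absolutely almost simple over a global field $E$. If $H'(E_w)$ is noncompact, then $H'(E)H'(E_w)$ is dense in the group of adelic points of $H'$. This is strong approximation \cite[Theorem 7.12]{PR}, \cite{Pr}.
\end{enumerate}
\end{sbpara}

\begin{sbpara}\label{red}
A multiple of $\alpha\in\Delta$ extends to a character of $P_\es$, and so $\alpha$ defines a homomorphism $|\alpha|\colon P_\es(\A)\to\R_{>0}$. Reduction theory gives the following; see \cite{Bo2, Go} for number fields and \cite{Ha, Sp} for function fields. There are $c>0$ and a compact set $D\subset G(\A)$ such that
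$$G(\A)=G(F)\,\{p\in P_\es(\A)\mid |\alpha|(p)\geq c\text{ for all }\alpha\in\Delta\}\,D.$$
Moreover, $U_\es(F)$ is cocompact in $U_\es(\A)$, and $L_\es(F)$ is cocompact in the common kernel of the $|\alpha|$ in $L_\es(\A)$.

The group $a(\Z^\Delta)$ is central in $L_\es(\A)$ and maps onto a lattice in $\R_{>0}^\Delta$. After enlarging $D$, we therefore have $G(\A)=G(F)U_\es(\A)A^+D$.
\end{sbpara}

\begin{sbprop}\label{cocompact}
There is a compact subset of $\bar\fX$ whose $\Gamma$-translates cover $\fX$.
\end{sbprop}

\begin{proof}
In situation (I), $G(\A)$ acts cocompactly on $\fX$. By \ref{red} and \ref{levi}(3), there are compact sets $C\subset X^\es$ and $C'\subset Y$ such that $\fX=G(F)U_\es(\A)(A^+C\times C')$. As $U_\es(F)$ is cocompact in $U_\es(\A)$, we obtain $\fX=G(F)(\fS\times C'')$ for a Siegel set $\fS$ and a compact set $C''\subset Y$. We take $\bar\fS\times C''$.

This set lies over finitely many points of $G(\A^S)/K$. For each of them in the $G(F)$-orbit of $K$, move the part above it to the fiber over $K$ by an element of $G(F)$. The union of the moved parts serves for $\Gamma_K$ in situation (II). Finitely many translates of it serve for $\Gamma$.
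\end{proof}

\begin{sbpara}\label{rep}
Let $\alpha\in\Delta$ and $P=P_{\Delta\setminus\{\alpha\}}$. There is a representation $V$ of $G$ over $F$, with a basis $e_0,\dots,e_m$ of vectors of $A$-weights $\chi_0,\dots,\chi_m$, such that:
\begin{enumerate}
\item[(i)] $P$ is the stabilizer of the line through $e_0$;
\item[(ii)] for $j>0$, the difference $\chi_0-\chi_j$ is a sum of simple roots in which $\alpha$ occurs;
\item[(iii)] $\chi_0$ is a positive multiple of the fundamental weight of $\alpha$.
\end{enumerate}
Indeed, take $e_0$ as in (i) by Chevalley's theorem, and let $V$ be the span of its orbit. The big cell is dense, so $V$ is spanned by the orbit of $e_0$ under the unipotent radical opposite to $P$. This gives (ii). The weight $\chi_0$ is orthogonal to $\Delta\setminus\{\alpha\}$, and $\sum_j\chi_j=0$, so (iii) follows. The same construction works over $F_v$.
\end{sbpara}

The next lemma is a form of a classical one (compare \cite{Go, Ha} and \cite[\S4.3]{FKS}). We include the proof by the product formula.

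\begin{sblem}\label{siegel}
Let $x_n=u_na(t_n)c_n$ and $x_n'=u_n'a(t_n')c_n'$ be nets in a Siegel set $\Omega A^+C$, written according to that product. Suppose that $x_n'=\gamma_nx_n$, where the $\gamma_n\in G(F)$ are bounded in $G(\A^{S_1})$. Suppose that $t_{n,\alpha}$ is constant for $\alpha\in I$ and tends to $\infty$ for $\alpha\notin I$. Then along a subnet, $\gamma_n$ lies in $P_I(F)$ and has constant component in $L_I(F)$.
\end{sblem}

\begin{proof}
The elements $a^{-1}ua$ with $a\in A^+$ and $u\in\Omega$ form a bounded set. By properness, the elements $g_n=a(t_n')^{-1}\gamma_na(t_n)$ are therefore bounded in $G(\A)$.

Fix $\alpha\in\Delta$, take $V$ as in \ref{rep}, and write $\gamma_ne_0=\sum_jy_{n,j}e_j$ with $y_{n,j}\in F$. Regard $\varpi$ as an idele, of norm greater than $1$, and define $\langle\chi,t\rangle$ by $\chi(a(t))=\varpi^{\langle\chi,t\rangle}$. The coordinates $y_{n,j}\varpi^{\langle\chi_0,t_n\rangle-\langle\chi_j,t_n'\rangle}$ of $g_ne_0$ are bounded in $\A$. By the product formula, there is a constant $c$ such that
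$$\langle\chi_0,t_n-t_n'\rangle+\langle\chi_0-\chi_j,t_n'\rangle\leq c\quad\text{whenever }y_{n,j}\neq0.$$
The second term is nonnegative, and some $y_{n,j}$ is nonzero. So $\langle\chi_0,t_n-t_n'\rangle$ is bounded above, and also below by the same argument for $g_n^{-1}$. Letting $\alpha$ vary, we see that $t_n-t_n'$ is bounded.

If $\alpha\notin I$ and $j>0$, the second term is at least $t_{n,\alpha}'$, which tends to $\infty$. Hence $y_{n,j}=0$ for large $n$. Thus $\gamma_n\in P_I(F)$ for large $n$. Let $\ell_n$ be its Levi component. The Levi component of $g_n$ is $a(t_n-t_n')\cdot a(t_n)^{-1}\ell_na(t_n)$, and $a(t_n)$ is constant modulo the center of $\bL_I$. So the $\ell_n$ are bounded in $L_I(\A)$. Being rational, they take finitely many values.
\end{proof}

\subsection{$X^*$ and reduction theory}

We now show that, along a convergent net, elements of $G(F)$ can be replaced by central units.

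\begin{sbprop}\label{key}
Assume {\rm (A)} and {\rm (R)}. Let $(\xi_n)$ and $(\xi_n')$ be nets in the closure of a Siegel set, with $\xi_n\to\xi$. Suppose that $\xi_n'=\gamma_n\xi_n$, where the $\gamma_n\in G(F)$ are bounded in $G(\A^{S_1})$. After passage to a subnet, there are a term $\gamma_0$ of that subnet, a subset $J$ of $\Delta$, and elements $\lambda_n\in\Lambda_J$ and $\theta_n\in B_J$ such that $\epsilon_n=\gamma_0^{-1}\gamma_n$ has the following properties.
\begin{enumerate}
\item[{\rm (i)}] The elements $\epsilon_n$ and $\lambda_n$ act in the same way on the orbit of $\xi$ under the group generated by all the $\lambda_k$.
\item[{\rm (ii)}] We have $\epsilon_n\xi_n=\lambda_n\theta_n$, and $\theta_n\to\xi$ in $X^*$.
\end{enumerate}
\end{sbprop}

\begin{proof}
We pass to subnets finitely many times, and we choose $\gamma_0$ only after the last of these steps. Let the Siegel set be $\Omega A^+C$. By \ref{closure}(1), we may write
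$$\xi_n=u_na(t_n)\eta_n,\qquad \xi_n'=u_n'a(t_n')\eta_n',$$
with $\eta_n\in B_J(C)$ and $\eta_n'\in B_{J'}(C)$, where $J$ and $J'$ do not depend on $n$. Thus $\xi_n\in B_J$ and $\xi_n'\in B_{J'}$. We may assume that $u_n$ converges, and that for some $I_0\subset J$ the coordinate $t_{n,\alpha}$ is constant for $\alpha\in I_0$ and tends to $\infty$ for $\alpha\in J\setminus I_0$. Then $\xi\in B_{I_0}$ by \ref{closure}(2). We may also assume that $\kappa=\kappa(\xi_n)$ and $\zeta=\zeta(\xi_n)$ do not depend on $n$.

By \ref{transport}, the points $\xi_n'$ have the same sets $\kappa$ and $\zeta$, and $\gamma_n\in G(F)\cap\bP_{\kappa\cup\zeta}$. By \ref{kappa}, both $\Sigma_J$ and $\Sigma_{J'}$ lie between $\kappa$ and $\kappa\cup\zeta$. The group $G(F)\cap\bP_{\kappa\cup\zeta}$ thus contains $P_J(F)$ and $P_{J'}(F)$, so it is $P_\omega(F)$ for some $\omega\supset J\cup J'$. As $P_\omega(F)$ is Zariski dense in $P_\omega$, we have
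$$\kappa\subset\Sigma_\omega\subset\kappa\cup\zeta.$$
By \ref{transport}(1), a component $\sigma$ of $\Sigma_\omega$ lies in $\zeta$ or in $\kappa$. In the first case, $H_\sigma$ fixes every $\xi_n$, by \ref{Hsigma}. In the second case, $\sigma$ is also a component of $\Sigma_J$ and of $\Sigma_{J'}$, and \ref{equiv} gives
\begin{equation}\label{centers}
\gamma_nx_\sigma(\xi_n)=x_\sigma(\xi_n'),\qquad x_\sigma(\xi_n)=u_na(t_n)x_\sigma(\eta_n),
\end{equation}
and likewise $x_\sigma(\xi_n')=u_n'a(t_n')x_\sigma(\eta_n')$.

Call a factor of $L_\omega$ \emph{rigid} if none of its local factors lies in $\zeta$.

\medskip

{\bf Claim 1.} Let $H$ be a factor of $L_\omega$ which is not rigid, and let $\sigma\subset\kappa$ be a local factor of $H$. Then $H$ is anisotropic, and the points $x_\sigma(\xi_n)$ and $x_\sigma(\xi_n')$ lie in a finite set.

\medskip

By \ref{factors}, $H$ is a factor of $L_J$. One of its local factors fixes $\xi_n\in B_J$, and $H_\sigma$ does not. By (R), $H$ is anisotropic and $\sigma$ is non-archimedean. The groups $U_\es$ and $A$ then have trivial image in the adjoint group of $H$. Hence $x_\sigma(\xi_n)=x_\sigma(\eta_n)$ and $x_\sigma(\xi_n')=x_\sigma(\eta_n')$, and the claim follows from \ref{stab}(3).

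We may therefore assume that $x_\sigma(\xi_n)$ and $x_\sigma(\xi_n')$ are independent of $n$ for all such $\sigma$.

Let $M$ be the product of the adjoint groups of the rigid factors, and let $\rho\colon P_\omega\to M$ be the projection. We use $\rho(A)$ and $\rho(P_\es)$ to define the objects of \S\ref{global} for $M$, and we mark them with the letter $M$. The set $\Delta_M$ of simple roots lies in $J\cap J'$ by \ref{factors}. The space $X_M$ is the product of the $X_\sigma$ over the local factors of the rigid factors. Put
$$m_n=(x_\sigma(\xi_n))_\sigma\in X_M,\qquad m_n'=(x_\sigma(\xi_n'))_\sigma\in X_M.$$
By \ref{stab}(3), the points $(x_\sigma(\eta_n))_\sigma$ and $(x_\sigma(\eta_n'))_\sigma$ lie in a compact subset of $X_M^\es$. So \eqref{centers} exhibits $m_n$ and $m_n'=\rho(\gamma_n)m_n$ as points of a Siegel set of $X_M$, with parameters the restrictions of $t_n$ and $t_n'$ to $\Delta_M$.

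Put $I=I_0\cap\Delta_M$ and $I_1=I\cup(\omega\setminus\Delta_M)$. Then $P_{I_1}=\rho^{-1}(P_I^M)$. By \ref{siegel} for $M$, we may assume that $\gamma_n\in P_{I_1}(F)$ and that the component $\ell_n$ of $\gamma_n$ in $L_{I_1}(F)$ has constant image under $\rho$. Since $I_0\subset I_1$, the group $\bU_{I_1}$ fixes $\xi$.

For each factor $H$ of $L_\omega$, choose an $S_1$-arithmetic subgroup $\Gamma_H$ of $H(F)$ which meets the center trivially. By (A) and \ref{arith}(1), the image of $\Lambda_\omega\times\prod_H\Gamma_H$ under $Z_\omega\times\tilde L_\omega\to L_\omega$ is $S_1$-arithmetic. The $\ell_n$ are bounded in $L_\omega(\A^{S_1})$, so they lie in finitely many left cosets of this image. We may assume that they lie in one.

Now fix a term $\gamma_0$, with Levi component $\ell_0$. We obtain
$$\epsilon_n=\nu_n\,\ell_0^{-1}\ell_n=\nu_n\lambda_nh_n,\qquad \nu_n\in U_{I_1}(F),\quad \lambda_n\in\Lambda_\omega\subset\Lambda_J,\quad h_n\in\prod_H\Gamma_H.$$
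As $\rho(\ell_0^{-1}\ell_n)=1$, the components of $h_n$ in the rigid factors are central, hence trivial.

\medskip

{\bf Claim 2.} Every $h_n$ fixes every $\xi_k$, and therefore fixes $\xi$.

\medskip

We examine the components of $h_n$ in the groups $H'(E_w)$, for $H$ not rigid and $w$ above $S_1$. If $H'(E_w)$ is compact, then $H$ is anisotropic and is a factor of $L_J$. The component then acts trivially on $X^J$ by \ref{levi}(1), and hence on $B_J$. A component in $H_\sigma$ with $\sigma\subset\zeta$ fixes $\xi_k$. Finally, let $\sigma\subset\kappa$. By Claim 1, $H$ is anisotropic, so $\nu_n$ and $\lambda_n$ act trivially on $X_\sigma$, and $h_n$ acts there as $\epsilon_n$ does. By \eqref{centers} and our choice after Claim 1, $\epsilon_n$ fixes $x_\sigma(\xi_k)$. So the component in $H_\sigma$ fixes $\xi_k$, by \ref{stab}(2). This proves the claim.

An element $\mu$ of $\Lambda_\omega$ commutes with $h_n$ and normalizes $\bU_{I_1}$. Hence
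$$\epsilon_n\mu\xi=\nu_n\lambda_n\mu\xi=\lambda_n\mu\xi,$$
which proves (i).

Let $U'=U_{I_1}\cap L_\omega$. This group lifts isomorphically into the product of the isotropic rigid factors, and $\rho$ identifies it with $U_I^M$. Write $\nu_n=\nu_n''\nu_n'$ with $\nu_n''\in U_\omega(F)$ and $\nu_n'\in U'(F)$. Put $\theta_n=\nu_n'\xi_n\in B_J$. The group $\bU_\omega$ acts trivially on $B_J$, and $\lambda_n$ commutes with $\nu_n'$. By Claim 2, we have $\epsilon_n\xi_n=\lambda_n\theta_n$.

\medskip

{\bf Claim 3.} We have $\theta_n=w_n\xi_n$ for a bounded net $(w_n)$ in $\bU'$.

\medskip

A Siegel set of $X_M$ lies in $\Omega'X_M^I$ for some compact $\Omega'\subset\bU'$. The same is true of its translate by $\rho(\gamma_0)^{-1}\in P_I^M(F)$. Since $\nu_n'm_n=\rho(\epsilon_n)m_n=\rho(\gamma_0)^{-1}m_n'$, we can write
$$m_n=y_nz_n,\qquad \nu_n'm_n=y_n'z_n',$$
with $y_n,y_n'$ bounded in $\bU'$ and $z_n,z_n'\in X_M^I$. By \ref{levi}(2), $z_n=z_n'$. Put $w_n=y_n'y_n^{-1}$. Then $w_n^{-1}\nu_n'$ fixes $m_n$. Its component in each $H_\sigma$ thus fixes $x_\sigma(\xi_n)$, and hence fixes $\xi_n$. This proves the claim.

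By Claim 3, the $\theta_n$ lie in the closure of one Siegel set. Every cluster point of $(w_n)$ lies in $\bU_{I_1}$ and so fixes $\xi$. Hence $\theta_n\to\xi$ in $\bar X$, and therefore in $X^*$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{sbpara}
We prove (4). The subspace $\fX$ is open, dense, and $\Gamma$-stable in $\bar\fX$. By \ref{cocompact}, some compact subset of $\bar\fX$ has dense image in $\Gamma\bs\bar\fX$. If the quotient is Hausdorff, this image is closed and so is the whole space.
\end{sbpara}

\begin{sbpara}
We prove the ``if'' part of (2) (resp., (3)). By \ref{actions}, it is enough to treat situation (I). Let $\cE$ be a subgroup (resp., subset) of $G(F)$. We show that $R_\cE$ is closed, using \ref{komega}. Let $y_n=(\xi_n,z_n)$ and $\gamma_n\in\cE$ be such that $(y_n,\gamma_ny_n)$ is a bounded net with limit $(y,y')$. Write $y=(\xi,z)$ and $y'=(\xi',z')$. It suffices to prove the following.
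\begin{enumerate}
\item[$(*)$] For some term $\gamma_0$, we have $y'=\gamma_0\epsilon y$, with $\epsilon$ in the group generated by the $\gamma_0^{-1}\gamma_n$ (resp., with $\epsilon$ equal to some $\gamma_0^{-1}\gamma_n$).
\end{enumerate}

Passing to a subnet, we have $\xi_n\in g\bar\fS$ and $\gamma_n\xi_n\in g'\bar\fS$ for a Siegel set $\fS$ and $g,g'\in G(F)$. Statement $(*)$ is unchanged if we replace $y_n$ by $g^{-1}y_n$ and $\gamma_n$ by $g'^{-1}\gamma_ng$. So we may assume that $g=g'=1$.

We handle the factor $Y$ as in \cite[4.5.9]{FKS}. The group $G(\A^{S_1})$ acts properly on $Y$, so the $\gamma_n$ are bounded in it. By (A), the subgroup which fixes all the $z_n$ is open. We may assume that the $\gamma_n$ lie in one left coset of this subgroup.

Now apply \ref{key}. Every $\epsilon_n$ fixes $z$, and $z'=\gamma_0z$. By \ref{key}(ii), the pairs $(\theta_n,\lambda_n\theta_n)$ converge to $(\xi,\gamma_0^{-1}\xi')$ in $\bar B_J\times\bar B_J$. By (U) (resp., (U$'$)), we have $\gamma_0^{-1}\xi'=\lambda\xi$, where $\lambda$ is a word in the $\lambda_n$ and their inverses (resp., is one of the $\lambda_n$). Let $\epsilon$ be the same word in the $\epsilon_n$. Then $\epsilon\xi=\lambda\xi$ by \ref{key}(i), and $\epsilon z=z$. This proves $(*)$.
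\end{sbpara}

\begin{sbpara}
We prove (1). The hypothesis says that the $\Gamma$-orbits are closed. In either situation, it implies that the orbits of $\Gamma_K$ in $X^*\times X_{S_2}$ are closed. They are also countable. Fix $z\in X_{S_2}$.

Suppose that $S_2$ contains an archimedean place $v$, and take $\xi\in B_\es$. The group $U_\es$ is nontrivial and unipotent, and $S_1\neq\es$. By strong approximation for unipotent groups, $\Gamma_K\cap U_\es(F)$ is dense in $\prod_{w\in S_2}U_\es(F_w)$. This group fixes $\xi$. So the closure of the orbit of $(\xi,z)$ contains the uncountable set $\{\xi\}\times U_\es(F_v)z$, a contradiction. This proves (A).

Next, let $\xi\in B_I$, and let $H$ be a factor of $L_I$ with a local factor $H_{\sigma_0}$ that fixes $\xi$. The set of local factors fixing a point of $B_I$ is constant on $\bL_I$-orbits. By \ref{closure}(3), we may therefore assume that $\xi\in B_I(C)$ with $C\subset X^\es$.

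Let $\Gamma_H$ be the group of elements of $H(F)$ whose images lie in $\Gamma_K$ and fix $z$. By (A), it is the intersection of $H(F)$ with an open subgroup of $H(\A^{S_1})$. By \ref{arith}(2), $\Gamma_HH_{\sigma_0}$ is dense in $\bH$. It follows from \ref{closure}(3) that the closed orbit of $(\xi,z)$ contains $\bH\xi\times\{z\}$. Hence the closure of $\bH\xi$ in $X^*$ lies in the countable set $\Gamma_K\xi$.

If an archimedean local factor $H_\sigma$ of $H$ did not fix $\xi$, then $H_\sigma\xi$ would be in bijection with $X_\sigma$, by \ref{stab}(2). This is impossible, which proves (R) for anisotropic $H$.

Suppose that $H$ is isotropic. Choose a cocharacter of the maximal split torus of $H$ above $A$ which is positive on all roots in $\Delta_H$. Its value at $\varpi$ is an element of $\bH$ with image $a(t)$, where $t_\alpha>0$ for $\alpha\in\Delta_H$ and $t_\alpha=0$ for $\alpha\in I\setminus\Delta_H$. By \ref{closure}(1) and (2), the points $a(nt)\xi$ with $n\geq0$ lie in the closure of $A^+C$ and have a cluster point $\eta\in B_{I\setminus\Delta_H}$ in $X^*$. Then $\eta\in\Gamma_K\xi$, and \ref{transport} gives
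$$\kappa(\xi)=\kappa(\eta)\subset\Sigma_{I\setminus\Delta_H}.$$
By \ref{factors}, the last set contains no local factor of $H$. Hence all local factors of $H$ fix $\xi$. This completes the proof of (R).
\end{sbpara}

\begin{sbpara}
We prove the ``only if'' part of (2) (resp., (3)). Conditions (A) and (R) hold by (1). Fix $z\in Y$. By (A), its stabilizer $\Gamma_z$ is $S_1$-arithmetic, so $\Lambda_I\cap\Gamma_z$ has finite index in $\Lambda_I$. The action of this subgroup on $\bar B_I\times\{z\}\subset\bar\fX$ is separated (resp., discontinuous). By \ref{actions}, so is the action of $\Lambda_I$ on $\bar B_I$. Theorem \ref{main} is proved.
\end{sbpara}

\subsection{The case of Satake compactifications}

From now on, $G$ is isotropic. For $\alpha\in\Delta$, let $H_{[\alpha]}$ be the isotropic factor of $L_{\{\alpha\}}$. By \ref{factors}, these are all the factors of $F$-rank one of the groups $L_I$, and every anisotropic factor is a factor of $L_\es$. So the following contains Theorem \ref{thmC}.

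\begin{sbthm}\label{satthm}
Let $\bar X=\bar X^\tau$. In both situations, $\Gamma\bs\bar\fX$ is compact Hausdorff if and only if {\rm (A)} and the following conditions hold.
\begin{enumerate}
\item[{\rm (i)}] For each $\alpha\in\Delta$, the set $\tau$ meets all or none of the local factors of $H_{[\alpha]}$.
\item[{\rm (ii)}] If $\tau$ meets an archimedean local factor of a factor $H$ of $L_\es$, then it meets all local factors of $H$.
\end{enumerate}
In that case, $\Gamma$ acts discontinuously, and the quotient by every subgroup of $\Gamma$ is Hausdorff.
\end{sbthm}

\begin{proof}
By \ref{satfact}, $B_I$ is the product of the $X_\sigma$ over the components $\sigma$ of $\Sigma_I$ which meet $\tau$. So $\Lambda_I$ acts trivially on it, and \ref{tame} applies. A local factor fixes a point of $B_I$ exactly when it does not meet $\tau$. Thus (R) implies (i), and (R) for anisotropic factors is equivalent to (ii).

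It remains to deduce (R) for an isotropic factor $H$ of $L_I$ from (i). Suppose that a local factor $\sigma$ of $H$ contains a root $b\in\tau$. Take a shortest path in $\sigma$ from $b$ to a root with nonzero restriction to $A$, and let $\alpha\in\Delta_H$ be that restriction. The path lies in a component of $\Sigma_{\{\alpha\}}$ which meets $r^{-1}(\alpha)$, that is, in a local factor of $H_{[\alpha]}$. By (i), $\tau$ meets every local factor of $H_{[\alpha]}$. Every local factor of $H$ meets $r^{-1}(\alpha)$ by \ref{factors}, so it contains a local factor of $H_{[\alpha]}$ and meets $\tau$.
\end{proof}

\begin{sbeg}\label{examples}
Assume (A).
\begin{enumerate}
\item[(1)] The maximal type $\tau=\Sigma$ always satisfies (i) and (ii). Here $X^*$ is the disjoint union, over all parabolic $F$-subgroups $P$, of the spaces $X_{S_1}$ of the semisimple quotients of the $P$.
\item[(2)] If $G$ is $F$-simple, then $\tau=r^{-1}(\delta)$ satisfies (i) and (ii) for every nonempty $\delta\subset\Delta$.
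\item[(3)] If $G$ is split, then $\Sigma=S_1\times\Delta$, and the local factors of $H_{[\alpha]}$ are the single roots $(v,\alpha)$. The quotient is Hausdorff if and only if $\tau_v\subset\Delta$ is independent of $v$.
\item[(4)] If $F$ is a function field and $G$ is $F$-simple of $F$-rank one, then every type satisfies (i) and (ii).
\end{enumerate}
\end{sbeg}

\begin{sbpara}
Let $G=\PGL_d$, assume (A), and let $\alpha_1$ be the first simple root. For $\tau=\Sigma$ and $\tau=r^{-1}(\alpha_1)$, the sets $X^*$ are the sets $\bar X_{F,S_1}$ and $\bar X^\flat_{F,S_1}$ of \cite{FKS}. The closure of a Siegel set is the image of a compact set under the parametrization of \cite[4.3.1]{FKS}. So the identity map from $X^*$ is continuous for both of the topologies used there. It induces a continuous bijection of compact Hausdorff quotients, and hence the compactifications agree.
\end{sbpara}

\begin{sbeg}\label{notgr}
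Let $F=\Q$ and $S_1=\{\infty\}$. Let $G$ be the quasi-split adjoint unitary group in $2n+1$ variables for a real quadratic field. It has $\Q$-rank $n$, and $G(\R)=\PGL_{2n+1}(\R)$. Write $\Sigma=\{b_1,\dots,b_{2n}\}$, so that the fibers of $r$ over $\Delta$ are the sets $\{b_i,b_{2n+1-i}\}$. Take $\tau=\{b_n\}$.

For $\alpha=r(b_n)$, the group $H_{[\alpha]}$ has the single local factor $\{b_n,b_{n+1}\}$. For the other $\alpha$, no local factor meets $\tau$. Also, $L_\es$ is a torus. So $\Gamma\bs\bar\fX$ is compact Hausdorff. On the other hand, the boundary component $B_\es$ is a point whose stabilizer has type $\Sigma\setminus\{b_n\}$, and this parabolic subgroup is not defined over $\Q$. Thus $\bar X^\tau$ is not geometrically rational in the sense of \cite{Ca, Sap}.
\end{sbeg}

\subsection{Supplements}

\begin{sbeg}
Let $\bar X$ be the geodesic compactification of the CAT(0) space $X$. For $I\neq\Delta$, the set $B_I$ lies in the boundary of the affine factor of $X^I$, and $\bL_I$ fixes it pointwise. By \ref{tame}, the space $\Gamma\bs\bar\fX$ is compact Hausdorff whenever (A) holds. Compare \cite{JM} for arithmetic quotients of symmetric spaces.
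\end{sbeg}

The next result shows that infinite groups of units are always an obstruction for some $\bar X$. For $G=\PGL_2$, condition (R) holds for every $\bar X$, while $\Lambda_\es$ is infinite if (A) holds and $\sharp S_1\geq2$. So (U) does not follow from (A) and (R).

\begin{sbprop}\label{circle}
Assume {\rm (A)}, and suppose that $\Lambda_\es$ is infinite. Then there is an equivariant compactification $\bar X$ for which $\Gamma\bs\bar\fX$ is not Hausdorff.
\end{sbprop}

\begin{proof}
Apply \ref{rep} over the fields $F_v$ to the roots $b\in\Sigma\setminus\Sigma_\es$. At each place, the resulting characters $\chi_0$ span the $F_v$-characters of $L_\es$ over $\Q$. The group $\Lambda_\es$ is infinite and discrete in $\mathbf Z_\es$, hence unbounded. So we can choose $v$, $b$, and $\lambda\in\Lambda_\es$ with $|\chi_0(\lambda)|\neq1$, for an absolute value $|\;\;|$ on $F_v$.

Let $V$ be the representation for $b$, on which $\bG$ acts through $G(F_v)$. Choose a norm on $V$ with $\|e_0\|=1$, and use the operator norm on endomorphisms. Let $\phi\geq0$ be a continuous function of compact support on $X$ which is nonzero somewhere on each $\bG$-orbit. With a Haar measure on $\bG$, put
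$$N(x)=\int_{\bG}\phi(g^{-1}x)\,\|g\|\,dg,\qquad\text{so that}\qquad N(hx)=\int_{\bG}\phi(g^{-1}x)\,\|hg\|\,dg.$$
The function $N$ is positive and continuous, and $\|h^{-1}\|^{-1}\leq N(hx)/N(x)\leq\|h\|$.

Let $a=a(1,\dots,1)$, so that $|\chi_0(a)|>1$. Choose $\beta\in\R$ such that neither $|\chi_0(\lambda)|^{i\beta}$ nor $|\chi_0(a)|^{i\beta}$ is a root of unity, and put $f=N^{i\beta}$. Then $f(hx)-f(x)\to0$ uniformly in $x$ as $h\to1$. The same holds for the translates of $f$ and for the continuous functions vanishing at infinity. The spectrum $\bar X$ of the unital $C^*$-algebra generated by all these functions is therefore an equivariant compactification.

Let $\xi=\lim a(s_k)c_k\in B_\es$. By \ref{rep}(ii), the endomorphisms $\chi_0(a(s_k))^{-1}a(s_k)$ converge to a projection $\pi$ of $V$ onto the line through $e_0$. Since $\|h\pi g\|=\|he_0\|\,\|\pi g\|$, we obtain
$$f(h\xi)=\|he_0\|^{i\beta}f(\xi)\qquad\text{for all }h\in\bG.$$
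The functions vanishing at infinity are zero at $\xi$. Hence $f$ maps $B_\es$ injectively to the unit circle, and $\ell\in\bL_\es$ acts as multiplication by $|\chi_0(\ell)|^{i\beta}$. For $C\neq\es$, the set $B_\es(C)$ is nonempty, compact in $X^*$, and stable under $a$. It thus maps onto the circle. So $B_\es$ is a circle in $X^*$, on which $\lambda$ acts as an irrational rotation.

For $z\in Y$, some positive power of $\lambda$ lies in $\Gamma_z$. The countable orbit $\Gamma(\xi,z)$ then has $B_\es\times\{z\}$ in its closure, so it is not closed.
\end{proof}

\begin{sbthm}\label{universal}
Let $G$ be absolutely simple and isotropic. The space $\Gamma\bs\bar\fX$ is compact Hausdorff for every equivariant compactification $\bar X$ if and only if {\rm (A)} and the following conditions hold.
\begin{enumerate}
\item[{\rm (i)}] For each $\alpha\in\Delta$, the set $r^{-1}(\alpha)$ has one element. In particular, $\sharp S_1=1$.
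\item[{\rm (ii)}] No factor of $L_\es$ has two archimedean local factors.
\end{enumerate}
\end{sbthm}

\begin{proof}
Condition (A) is necessary by \ref{main}(1), so we assume it. By \ref{units}, condition (i) is equivalent to the finiteness of $\Lambda_\es$.

Suppose that (i) and (ii) hold. Then every $\Lambda_I$ is finite. By \ref{factors}, an isotropic factor of $L_I$ has only one local factor. An anisotropic factor has no archimedean local factor if the place in $S_1$ is non-archimedean, and it has at most one local factor otherwise. So (R) holds for every $\bar X$, and \ref{tame} applies.

Conversely, (i) is necessary by \ref{circle}. Given (i), the diagram $\Sigma$ is connected. If a factor of $L_\es$ has two archimedean local factors, let $\tau$ consist of one root in one of them. Then $\bar X^\tau$ violates \ref{satthm}(ii).
\end{proof}

\begin{sbpara}
Suppose that $G$ is of inner type and that $\sharp S_1=1$. The Galois group acts trivially on the absolute Dynkin diagram. Hence each $\alpha\in\Delta$ is the restriction of only one absolute simple root, and the factors of $L_\es$ are absolutely almost simple. So (i) and (ii) of \ref{universal} hold, and Theorem \ref{thmA} follows.
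\end{sbpara}

\begin{sbpara}
Finally, we show that a discontinuous action remains so for a coarser topology, modeled on that of \cite{Sa2}. Assume (A), (R), and (U$'$). Let $\Gamma_1$ be an $S_1$-arithmetic subgroup of $G(F)$. Call an open set $O\subset X^*$ \emph{Satake open} if each $\xi\in O$ has a neighborhood in $O$ which is stable under the stabilizer $\Gamma_{1,\xi}$. These sets form a topology. By commensurability, it is independent of $\Gamma_1$ and invariant under $G(F)$.

Given $(\xi,z)$ and $(\xi',z')$ in $\bar\fX$, choose open neighborhoods $O\times D$ and $O'\times D'$ as in \ref{actions}, with $D$ and $D'$ bounded. Let $\Gamma_1$ be the pointwise stabilizer of $D\cup D'$ in $\Gamma$. It is $S_1$-arithmetic and acts discontinuously on $X^*$. Shrink $O$ so that any $\gamma\in\Gamma_1$ with $\gamma O\cap O\neq\es$ fixes $\xi$. Then the stabilizer in $\Gamma_1$ of each point of $\Gamma_{1,\xi}O$ lies in $\Gamma_{1,\xi}$, so this set is Satake open. Treat $O'$ in the same way. The neighborhoods $\Gamma_{1,\xi}O\times D$ and $\Gamma_{1,\xi'}O'\times D'$ still satisfy the condition of \ref{actions}.

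Thus the quotients by all subgroups of $\Gamma$ are Hausdorff for this topology as well. By compactness, the two topologies induce the same topology on $\Gamma\bs\bar\fX$.
\end{sbpara}

\end{document}
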